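\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The Physical Limits of Machine Learning the Square-Lattice Ising Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neural networks can estimate the temperature and energy of a square-lattice Ising configuration. We determine the best accuracy that any method can reach near criticality, for complete, incomplete and noisy images. If each pixel of an $L\times L$ image is seen with probability $p$, the Fisher information about the inverse temperature is, to leading order, $(8/\pi)L^2\ln(\ell p^{4/7})$, where $\ell$ is the smaller of $L$ and the correlation length. The same law holds for all independent symmetric pixel noise, and an explicit convolutional network attains it. At the critical point, $L^a$ random pixels thus explain a fraction $(4a-1)/7$ of the variance of the energy as $L\to\infty$, for $1/4\le a\le 2$. For a published seven-temperature task with an error rate of $7.3\%$, we find that the physical limit lies below $1.4\%$.
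\end{abstract}

\section{Introduction}

Statistical physics predicts typical configurations from a few parameters. Machine learning (ML) is often used for the reverse step, from one configuration back to parameters and observables. For the Ising model it has been applied to phases \cite{CM}, temperatures \cite{TT,KKT} and energies \cite{MT,SW}, and its performance has been related to the Fisher information \cite{Arnold}. \c{C}ivitcio\u{g}lu, R\"omer and Honecker \cite{CRH} trained convolutional neural networks (CNNs) on $100\times100$ configurations. They obtained good estimates of energy and magnetisation and rougher ones of the correlation length, and argued that seven temperature classes reach the physical limits of that lattice.

For a complete image, such limits follow from the exact solution \cite{Onsager,Kaufman}, because the energy is a sufficient statistic. This is no longer so when pixels are missing or corrupted. Earlier work in that direction covers information loss under coarse-graining \cite{Machta,Raju} and inference from noisy measurements \cite{NJ,WDN}. The closest rigorous results are those of Galicza and Pete \cite{GP}, who recover the magnetisation from a random fraction $p$ of the spins whenever $p$ times the susceptibility diverges. In the continuum, the critical and near-critical cluster laws are mutually singular \cite{GK}, and noisy observations have been used to show that the magnetisation field determines the interfaces \cite{HX}. To our knowledge, how much a degraded image reveals about temperature or energy has not been determined. Here we obtain this quantity with its exact leading constant, and give a network that extracts it. No simulations are used.

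\section{Ising Model, Data, the ML Model and Methods}

We take spins $s_x=\pm1$ on the periodic $L\times L$ lattice, with $N=L^2$ sites and weight $e^{\beta H}$, where
\[
H=-E=\sum_e\eps_e,\qquad \eps_{\{x,x'\}}=s_xs_{x'},
\]
and $e$ runs over nearest-neighbour edges. The inverse temperature $\beta=1/T$ lies in a fixed compact interval $J\subset(0,\infty)$ whose interior contains $\beta_c=\frac12\ln(1+\sqrt2)$. We put
\[
\ell=\min\bigl(L,|\beta-\beta_c|^{-1}\bigr),\qquad \ln^+=\max(\ln,0).
\]
Constants, including those in $\lesssim$ and $\asymp$, depend only on $J$ unless a subscript says otherwise.

The data are one image $y$. Given $s$, its pixels $y_x\in[-1,1]$ are independent with laws $(1+s_xy_x)P_0(dy_x)$, where $P_0$ is a known symmetric probability measure. Every symmetric noise channel takes this form once its output is replaced by the posterior mean of an unbiased input. The \emph{quality} of the image is $p=\int y^2P_0(dy)\in(0,1]$. Given $s$, the variable $y_x/p$ has mean $s_x$ and variance $1/p-1$. Showing each pixel with probability $p$ has quality $p$, and flipping it with probability $q$ has quality $(1-2q)^2$. The derivative of the log-likelihood of $y$ is $\av{H|y}-\av H$, so the Fisher information is
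\begin{equation}\label{fisher}
I=\Var\av{H|y}.
\end{equation}
Thus $I$ is also the largest part of the energy variance that any regression model can explain.

Our network has one averaging filter, a pixelwise product and a global sum. For $\delta\in(0,\frac12)$ and a large constant $k_0(\delta)$, set
\begin{equation}\label{net}
\begin{gathered}
k=\max(\lceil p^{-4/7}\rceil,k_0),\qquad n=\lceil k^{1+\delta}\rceil,\qquad K=(n,n)+\{0,\dots,k-1\}^2,\\
S=\frac1{p^2k^2}\sum_x y_x\sum_{v\in K}y_{x+v}.
\end{gathered}
\end{equation}
The filter does not depend on $\beta$ or $L$.

We use the standard correlation inequalities and the Fortuin--Kasteleyn (FK) representation, in which the clusters of a bond configuration $\omega$ receive independent signs. Let $\Lambda_R=[-R,R]^2$, and let $\nu_R^\eta$ be the Ising measure in $\Lambda_R$ with boundary spins $\eta$. Let $\phi$ be the infinite-volume FK measure, and $\mathcal A(r,R)$ the event that the annulus $\Lambda_R\setminus\Lambda_r$ contains two distinct crossing clusters. Call $R$ \emph{admissible} if $R\le c_0\ell$, with $c_0$ small. For admissible $R\ge2r$ the following hold.
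\begin{itemize}
\item[(F1)] An annulus of scale $R$ and fixed aspect ratio contains an open circuit, and likewise a dual circuit, with probability at least $c>0$ under any boundary condition.
\item[(F2)] $\nu_R^+(s_0)\asymp R^{-1/8}$.
\item[(F3)] $\phi(\mathcal A(r,R))\lesssim(r/R)^{1+c}$. For events $A$ inside $\Lambda_r$ and $B$ outside $\Lambda_R$, $|\phi(A\cap B)-\phi(A)\phi(B)|\lesssim(r/R)\phi(A)\phi(B)$.
\end{itemize}
These are the near-critical crossing, arm and mixing estimates of Duminil-Copin and Manolescu \cite{DM} (see especially their Theorems 1.3, 1.4 and 1.6), with the Ising exponents of \cite{MW,DHN,HS}. Radii are rounded to integers, and bounded radii are covered by adjusting constants.

Suppose that one factor $f$ of a product lives in a box and the others live outside its interior. By the Markov property, $f$ can be replaced in the expectation by $\nu^\eta(f)$. We call this \emph{shielding}. It preserves evenness under $s\to-s$. Shielding single spins and using (F2) gives, for $s_A=\prod_{x\in A}s_x$,
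\begin{equation}\label{prod}
|\av{s_A}|\le\prod_{x\in A}Cd_x^{-1/8}.
\end{equation}
Here $d_x$ is the distance from $x$ to the rest of $A$ or to the fixed boundary, if there is one, capped at $\ell$.

\section{Results}

\subsection{Classification}

The task of \cite{CRH} has $L=100$, $p=1$ and equally likely temperatures $T=1.5$, $1.75$, $2.05$, $2.3$, $2.55$, $2.85$, $3.1$. The trained CNN made $128$ errors in $1750$ cases, or $7.3\%$.

\begin{proposition}
On equilibrium samples for this task, a network with one convolutional ReLU layer, global summation and a softmax output has error probability below $1.4\%$.
\end{proposition}

\begin{proof}
Four ReLU filters compute $H$, since $s_xs_{x'}=|s_x+s_{x'}|-1$. The logits $\beta_jH-\ln Z(\beta_j)$ give the Bayes classifier (compare \cite{KKT,SW}). They are concave in $\beta_j$, so an error implies that a neighbouring class beats the true one. For neighbours $\beta,\beta'$ with midpoint $\bar\beta$, the two error probabilities sum to at most $\sum_s\sqrt{P_\beta(s)P_{\beta'}(s)}=Z(\bar\beta)/\sqrt{Z(\beta)Z(\beta')}$.

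Let $\Phi=\lim N^{-1}\ln Z$. Positivity of the transfer matrix gives $Z\ge e^{N\Phi}$. Moreover, $Z$ is half a signed sum of four products $\prod_q[4\cosh^22\beta-4\sinh2\beta(\cos q_1+\cos q_2)]^{1/2}$ over periodic or antiperiodic momenta \cite{Kaufman,MW}. Apply $\sum_{q_i}\ln(2\cosh\lambda-2\cos q_i)=L\lambda+2\ln(1\mp e^{-L\lambda})$ in each direction. This gives $Z\le2\exp(N\Phi+2Le^{-L\lambda_0})$, where $\cosh\lambda_0=\sinh2\beta+1/\sinh2\beta-1$. All six midpoints have $\lambda_0>0.08$, so each pair contributes at most
\[
2.2\exp\bigl[-\tfrac18N(\beta-\beta')^2\min\nolimits_{[\beta,\beta']}\Phi''\bigr].
\]
Onsager's formula \cite{Onsager} reads
\[
\Phi''=\tfrac4\pi\coth^22\beta\,\bigl\{\mathsf K-\mathsf E-(1-\tanh^22\beta)\bigl[\tfrac\pi2+(2\tanh^22\beta-1)\mathsf K\bigr]\bigr\},
\]
with complete elliptic integrals of modulus $2\sinh2\beta/\cosh^22\beta$. It increases towards $\beta_c$ from both sides. Evaluated by hand, it exceeds $0.44$, $1.1$, $3.4$ and $3.4$ at $T=1.5$, $1.75$, $2.05$ and $3.1$. The six exponents are therefore at least $4.9$, $9.6$, $11.9$, $7.7$, $7.2$ and $3.4$. The error is below $2.2\times0.043/7<0.014$.
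\end{proof}

\subsection{Regression}

Our main result gives the limit for every size, temperature in $J$ and image quality.

\begin{theorem}\label{main}
Let $\delta\in(0,\frac12)$ and $\Delta=C\delta\ln(1/p)+C_\delta$. For all $L\ge3$, $\beta\in J$ and $P_0$,
\[
\frac8\pi\ln^+(\ell p^{4/7})-\Delta\ \le\ \frac{(\partial_\beta\av S)^2}{N\Var S}\ \le\ \frac IN\ \le\ \frac8\pi\ln^+(\ell p^{4/7})+\Delta .
\]
\end{theorem}

The middle inequality is the Cram\'er--Rao bound (we read $0/0$ as $0$).

\begin{corollary}\label{cor}
Let $\beta=\beta_L$ and $p$ vary so that $\ell\to\infty$ and $p=\ell^{-\gamma+o(1)}$.
\begin{itemize}
\item[(i)] For the energy, $\min_{\hat E}\av{(\hat E(y)-E)^2}/\Var E\to\min(4\gamma/7,1)$.
\item[(ii)] For the temperature, if $\gamma<7/4$,
\[
\inf_{\hat\beta}\ \sup_{|\beta-\beta_L|\le1/L}\av{(\hat\beta(y)-\beta)^2}_\beta\ \sim\ \frac{\pi}{8(1-4\gamma/7)L^2\ln\ell}.
\]
\end{itemize}
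Both limits are attained by monotone functions of $S$, with $\delta\to0$ slowly enough.
\end{corollary}

The proof rests on the fact that, seen from afar, a product of two spins acts as a multiple of the local energy. In the scaling limit this is the known fusion rule \cite{CHI}. We need it on the lattice, off criticality and uniformly over unbounded ratios of distances. Sections~\ref{s:mix} and~\ref{s:pair} establish this, and Sections~\ref{s:low} and~\ref{s:up} prove the two bounds.

\subsection{Mixing of even observables}\label{s:mix}

\begin{lemma}\label{mix}
If $f$ is an even function of the spins in $\Lambda_r$ and $R\ge r$ is admissible, then $|\nu_R^\eta(f)-\nu_R^{\eta'}(f)|\lesssim(r/R)\|f\|_\infty$ for all $\eta,\eta'$.
\end{lemma}

\begin{proof}
We first recall why the laws of the spins in $\Lambda_{R/2}$ under $\nu_R^\eta$ and $\nu_R^{\eta'}$ agree up to a bounded factor. Let $Z(\eta,\zeta)$ be the partition function of the annulus with outer spins $\eta$ and inner spins $\zeta$. Then $Z(\eta,\zeta)/Z(+,+)$ is the wired FK probability that no open path joins opposite boundary spins. Let $a(\eta)$ be the same probability for the outer third of the annulus, with free inner boundary. Define $b(\zeta)$ likewise for the inner third. Comparison of boundary conditions bounds the ratio above by $a(\eta)b(\zeta)$. Now condition on the innermost dual circuit of the outer third and the outermost one of the inner third. By (F1) and the same comparison, the ratio is at least $c\,a(\eta)b(\zeta)$. This factorisation proves the claim.

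Assume $\|f\|_\infty=1$ and $R\ge4r$. Let $\mu$ be the Ising measure obtained from $\phi$, and put $R'=R/2$. Let $g$ be $f$ shielded at radius $R'$, and let $X=\operatorname{sgn}(g-\mu f)$. By the claim,
\[
|\nu_R^\eta(f)-\mu f|\lesssim\mu|g-\mu f|=\Cov_\mu(f,X).
\]
Both $f$ and $X$ are even, so given $\omega$ they are uncorrelated unless they share two clusters. That requires $\mathcal A(r,R')$. It remains to bound the covariance of their conditional means given $\omega$.

Compute the conditional mean of $f$ using only the bonds in $\Lambda_u$, for $u=r,2r,4r,\dots\le R'$. The increment from $u$ to $2u$ vanishes off $\mathcal A(r,u)$. Compute that of $X$ using only the bonds outside $\Lambda_{u'}$, for $u'=R',R'/2,\dots\ge r$. The increment from $u'$ to $u'/2$ vanishes off $\mathcal A(u',R')$. Treat the initial terms as increments at $u=r$ and $u'=R'$. The two final remainders have $L^1$ norm $O(r/R)$. If $u'\ge16u$, (F3) bounds the covariance of two increments by
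\[
C(r/u)^{1+c}(u/u')(u'/R)^{1+c},
\]
and these terms sum to $O(r/R)$. There are $O(\ln^2(R/r))$ other pairs. Each contributes $O((r/R)^{1+c})$, by (F3) applied to $\mathcal A(r,u'/16)$ and $\mathcal A(u',R')$.
\end{proof}

A \emph{pair} $f=s_0s_v$ has size $r_f=|v|_\infty$ and weight $w=r_f^{3/4}$. Shield it at radius $2r_f$, use \eqref{prod}, and apply Lemma~\ref{mix}. For admissible $R\ge2r_f$ this gives
\begin{equation}\label{osc}
|\nu_R^\eta(f)-\nu_R^{\eta'}(f)|\lesssim w/R .
\end{equation}
Let $g=s_zs_{z+v'}$ be a second pair, of weight $w'$, at Euclidean distance $D=|z|$. We write $\Cov_c$ for covariances in the infinite plane at $\beta_c$. Below, $c_1$ is a small constant and $C_0$ a large one.

\begin{lemma}\label{stab}
Let both sizes be at most $r\le\max(1,c_1\ell)$, and let $D\ge C_0r$.
\begin{itemize}
\item[(a)] $0\le\Cov(f,g)\lesssim ww'D^{-2}e^{-cD/\ell}$. The same holds for $\Cov_c$, with $\ell=\infty$.
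\item[(b)] If $D\le c_1\ell$, then $|\Cov(f,g)-\Cov_c(f,g)|\lesssim ww'\ln(\ell/D)/(D\ell)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Positivity is Griffiths' inequality. Centre $f$ and $g$ and shield them at a radius of order $\min(D,\ell)$. By \eqref{osc} this settles the case $D\lesssim\ell$. We may therefore assume that $D/\ell$ is large, so that $\ell=|\beta-\beta_c|^{-1}$.

Suppose $\beta<\beta_c$. In the plane, $\av{s_0s_x}\lesssim\ell^{-1/4}e^{-c|x|/\ell}$ for $|x|\ge\ell$. This follows from \eqref{prod}, log-convexity along an axis, the exact decay rate \cite{MW} and the Messager--Miracle-Sol\'e inequality. Gluing paths by FKG, (F1) and (F2) shows that a box of plus spins of radius $c_1\ell$ around $x$ induces a magnetisation at most $C\ell^{1/8}\av{s_0s_x}$ at the origin. By the GHS inequality, the magnetisation is subadditive in non-negative fields. Covering $\partial\Lambda_R$ by $O(R/\ell)$ such boxes gives $\nu_R^+(s_0)\lesssim\ell^{-1/8}e^{-cR/\ell}$ for $R\ge\ell$. Gluing at the origin, the wired probability that $\Lambda_{c_1\ell}$ is joined to $\partial\Lambda_R$ is $O(e^{-cR/\ell})$. By a union bound, $\Lambda_{2R}\setminus\Lambda_R$ contains a dual circuit with probability $1-O(e^{-cR/\ell})$, under any boundary condition. By duality, the same holds for open circuits when $\beta>\beta_c$.

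If each shielded function is surrounded by such a circuit within distance $D/8$, the two are uncorrelated given $\omega$, and their conditional means are determined within that distance. A further circuit decouples these local functions of $\omega$, by the usual monotone coupling. Hence $\Cov(f,g)\lesssim ww'\ell^{-2}e^{-cD/\ell}$, which gives (a) after decreasing $c$.

(b) After subtracting constants and shielding at radius $D/4$, the functions $f$, $g$ and $fg$ are even, live in $\Lambda_{2D}$, and are $O(w/D)$, $O(w'/D)$ and $O(ww'/D^2)$. By Lemma~\ref{mix}, changing the system outside a box of radius of order $\ell$ changes the covariance by $O(ww'/(D\ell))$. We may thus pass to the torus of side $\lfloor\ell\rfloor$, move $\beta$ to $\beta_c$ there, and then pass to the plane.

On this torus $\partial_\beta\Cov(f,g)=\sum_e\kappa_e$, where $\kappa_e$ is the mean of the product of the centred variables $f$, $g$, $\eps_e$. By symmetry let $e$ be closer to $0$ than to $z$, at distance $u$ from $0$. We shield all three factors and apply Lemma~\ref{mix} to the product of the two closest. The constant left by the lemma drops out, because the third factor has mean zero. This yields
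\[
|\kappa_e|\lesssim
\begin{cases}
(ww'/D^2)\,(D/u)\,u^{-1}, & u\ge10D,\\
(w/u^2)\,(u/D)\,(w'/D), & 100r_f\le u<10D,\\
d^{-9/8}r_f^{-1/8}\,(r_f/D)\,(w'/D), & u<100r_f .
\end{cases}
\]
In the last line $d=1+\operatorname{dist}(e,\{0,v\})$. There we shield $\eps_e$ and the nearer spin of $f$ at scale $d$, and the other spin at scale $r_f$. Summation gives $\sum_e|\kappa_e|\lesssim ww'\ln(\ell/D)/D$. Finally, $|\beta-\beta_c|\le1/\ell$.
\end{proof}

\subsection{Correlation of two distant pairs}\label{s:pair}

\begin{proposition}\label{fact}
There are numbers $0\le\alpha(v)\lesssim|v|^{3/4}$, equal to $1$ for unit vectors, with the following property. If $0<\delta\le1$, $r\ge r_0(\delta)$, both pairs have size at most $r$, and $|z|\ge\rho=r^{1+\delta}$, then
\[
\Cov_c(s_0s_v,s_zs_{z+v'})=\frac{\alpha(v)\alpha(v')}{\pi^2|z|^2}+O_\delta\Bigl(\frac{ww'\rho}{|z|^3}\Bigr).
\]
\end{proposition}

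\begin{proof}
We expand in $1/|z|$ with crude bounds on the coefficients, and then improve these bounds using Lemma~\ref{stab}(a).

\emph{Fermions.} In the Grassmann representation \cite{Samuel,GGM}, each site carries four generators. The action is $t\sum_eE_e$ plus a quadratic on-site term, where $t=\tanh\beta_c$. Each $E_e$ is a product of one generator from either end of $e$, and each generator belongs to one edge. The on-site antisymmetric matrix has off-diagonal entries $\pm1$ and Pfaffian $\pm1$. In products over distinct edges, $\eps_e$ is represented by $t+(1-t^2)E_e$. The propagator $G$ is the Fourier transform of $\mathsf M(q)^{-1}$, where $\mathsf M$ is a $4\times4$ trigonometric polynomial. Its determinant is proportional to $2-\cos q_1-\cos q_2$, and $\mathsf M(0)$ is antisymmetric of rank two.

The adjugate of $\mathsf M$ vanishes at $q=0$. Each entry of $G$ is therefore a finite combination of translates of the random-walk potential kernel, with coefficients summing to zero. By \cite{FU}, $G$ has an asymptotic expansion $\sum_{j\ge1}G_j$ to all orders, with $G_j$ smooth and homogeneous of degree $-j$. At leading order, the difference equations for $G$ give $\mathsf M(0)G_1=G_1\mathsf M(0)=0$. Hence
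\begin{equation}\label{rank}
G_1(z)=U\,\Gamma(z)\,U^{\mathsf T},
\end{equation}
where the two columns of $U$ span $\ker\mathsf M(0)$ and $\Gamma(z)$ is a $2\times2$ matrix.

Write each pair as a product of $\eps_e$ along a shortest path, represented by polynomials $F$ and $F'$. Wick's theorem gives
\begin{equation}\label{wick}
\Cov_c(f,g)=\sum_{m=2,4,\dots}\ \sum_{|X|=|Y|=m}T_XT'_Y\det\bigl[G_{ii'}(x-x'-z)\bigr]_{(x,i)\in X,\,(x',i')\in Y}.
\end{equation}
Here $X$ and $Y$ are subsets of the at most $4r$ generators of each path, located relative to its starting point. The coefficient $T_X$ is, up to sign, the expectation of the derivative $\partial_XF$, and likewise for $T'_Y$.

\emph{The coefficients are at most $3/2$.} Up to a factor of modulus at most one, $\partial_XF$ is a monomial times $\prod_{e\in Q}(t+(1-t^2)E_e)$, for some edge set $Q$. Work on a torus, use $(t+(1-t^2)E_e)e^{tE_e}=t+E_e$, and expand over the set $P$ of edges contributing $E_e$. Each site integral is $0$ or $\pm1$, and parity fixes the odd vertices of $P$. The unnormalised integral is thus at most $\sum_Pt^{|P\triangle Q|}$ in modulus. By the high-temperature expansion, this sum is a spin correlation times $Z_0=\sum_{P\text{ even}}t^{|P|}$, so it is at most $Z_0$. Now $Z_0$ is half a signed sum of four Pfaffians, of which the doubly periodic one vanishes. One of the others has modulus at least $2Z_0/3$. The propagators of these three converge to $G$, so $|T_X|\le3/2$.

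\emph{Truncation.} Taylor expansion to order $j$ writes each matrix entry in \eqref{wick} as a polynomial of degree less than $j$ in $x-x'$, plus $O_j((r/|z|)^j)$. The polynomial part has bounded entries and rank at most $b=4j^2$. Since $r/|z|\le|z|^{-\delta/(1+\delta)}$, we can choose $j=j(\delta)$ so that the remainder is at most $|z|^{-4}$. By multilinearity in the columns, the terms of a given $m>b$ total at most
\[
(4r)^{2m}\,m!\,C_\delta^m|z|^{-4(m-b)}\le|z|^{4b-m},
\]
where we used $m\le4r$ and $r\ge r_0$. The terms with $m>4b+3$ therefore sum to $O(|z|^{-3})$. For the boundedly many remaining $m$, expand to a higher order, depending only on $\delta$, so that the total remainder is also $O_\delta(|z|^{-3})$. We obtain
\[
\Cov_c(f,g)=\sum_{i=2}^{i_0}\Pi_i(z)+O_\delta(|z|^{-3}),\qquad|z|\ge\rho .
\]
Here $\Pi_i$ lies in a finite-dimensional space $V_i$ of smooth functions homogeneous of degree $-i$, spanned by products of derivatives of entries of the $G_j$. Neither $i_0$ nor $V_i$ depends on $r$, $v$ or $v'$.

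\emph{Improved bounds.} By Lemma~\ref{stab}(a), the sum is $O_\delta(ww'\rho^{-2})$ at lattice points with $\rho\le|z|\le2\rho$. After rescaling by $\rho$, these points become dense in a fixed annulus. For large $\rho$, the maximum over them is thus uniformly equivalent to a fixed norm on $\bigoplus_iV_i$. It follows that $|\Pi_i(z)|\lesssim_\delta ww'\rho^{i-2}|z|^{-i}$ for each $i$. All terms with $i\ge3$ fit into the stated error.

\emph{Leading term.} Only $m=2$ and $G_1$ contribute to $\Pi_2$. By \eqref{rank}, each $2\times2$ minor of $G_1$ is $\det\Gamma$ times two minors of $U$. Hence $\Pi_2=\alpha(v)\alpha'(v')\det\Gamma(-z)$ for some coefficients $\alpha,\alpha'$. For two edges of any orientation the covariance is asymptotic to $1/(\pi^2|z|^2)$ \cite{Hecht,GGM}. This fixes the dependence on $z$ and the normalisation. Exchanging the pairs shows $\alpha'=\alpha$, and Lemma~\ref{stab}(a) gives the bounds on $\alpha$.
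\end{proof}

We combine Proposition~\ref{fact} with Lemma~\ref{stab} and sum over $z$. For $\rho\le R\le c_1\ell$,
\begin{equation}\label{sum}
\sum_{|z|\ge R}\Cov(s_0s_v,s_zs_{z+v'})=\frac2\pi\alpha(v)\alpha(v')\ln\frac\ell R+O_\delta(ww').
\end{equation}
There are two edges per site, so for every $R\ge1$,
\begin{equation}\label{heat}
\sum_{\operatorname{dist}(e,e')\ge R}\Cov(\eps_e,\eps_{e'})=\frac8\pi N\ln^+\frac\ell R+O(N),\qquad
\Var H=\frac8\pi N\ln^+\ell+O(N).
\end{equation}
The second formula agrees with Onsager's specific heat.

\begin{lemma}\label{alpha}
If $k_0(\delta)$ is large enough, then $\alpha(v)\ge cn^{3/4}$ for all $v\in K$, with $c$ independent of $\delta$.
\end{lemma}

\begin{proof}
Let $W_n(\beta)=\av{s_0s_{(n,n)}}$ in the plane. Integrate \eqref{sum} over $\beta$ and let $L\to\infty$. As $\tau\downarrow0$,
\begin{equation}\label{resp}
W_n(\beta_c+\tau)-W_n(\beta_c)\sim\tfrac4\pi\alpha(n,n)\,\tau\ln(1/\tau).
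\end{equation}
By \cite{MW}, $W_n$ is the $n\times n$ Toeplitz determinant with symbol
\[
\frac{1-(1-\kappa)e^{-i\theta}}{|1-(1-\kappa)e^{-i\theta}|},\qquad\kappa=1-\sinh^{-2}2\beta\sim4\sqrt2\,\tau,
\]
and $W_n(\beta_c)\asymp n^{-1/4}$. Near $\theta=0$ the symbol is $(\kappa+i\theta)/|\kappa+i\theta|$ to leading order. Its Fourier coefficients are $1/[\pi(j+\frac12)]+(\kappa/\pi)\ln(1/\kappa)+O_j(\kappa)$. The logarithmic perturbation is the same in every entry.

The entries of the inverse of a Cauchy matrix $[1/(a_i-b_j)]$ sum to $\sum_i(a_i-b_i)$. For the critical Toeplitz matrix the sum is therefore $\pi n/2$, and the relative change of $W_n$ is asymptotic to $(n\kappa/2)\ln(1/\kappa)$. Comparison with \eqref{resp} gives
\[
\alpha(n,n)=\frac{\pi}{\sqrt2}\,nW_n(\beta_c)\asymp n^{3/4}.
\]

To leave the diagonal, put $r=2n$, take an edge $e$ at $z=-(r^3,r^3)$, and let $\Psi(v)=\Cov_c(s_0s_v,\eps_e)$ on $[n,2n]^2$. Proposition~\ref{fact}, with its parameter equal to $1$, gives $\pi^2|z|^2\Psi(v)=\alpha(v)+O(1)$. Both $0$ and $e$ lie in the half-plane $x_1\le0$. By reflection positivity, $\Psi(v)$ is a matrix element of $\mathcal T^{v_1}$ between vectors of bounded norm, where $0\le\mathcal T\le1$ is the transfer operator. Since $\|\mathcal T^n(1-\mathcal T)^j\|\le(j/n)^j$, the $j$th horizontal differences of $\Psi$ are $O_j(n^{-j})$. The same holds vertically.

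Let $h=\lfloor\sqrt{kn}\rfloor$. On a horizontal or vertical segment of length $h$, Newton's formula puts $\Psi$ within $C_j(h/n)^j$ of a polynomial of degree less than $j$. This error is below $r^{-7}$ for a suitable $j=j(\delta)$. So on the segment, $\alpha$ is within $O(1)$ of a polynomial of bounded degree and size $O(n^{3/4})$. By Markov's inequality for polynomials, $\alpha$ changes by $O_\delta(n^{3/4}k/h+1)=o(n^{3/4})$ over $k$ steps. Two such moves reach any point of $K$.
\end{proof}

\subsection{The network reaches the limit}\label{s:low}

Put $r=2n$ and $\rho=r^{1+\delta}$, so that $\ln\rho\le(\frac47+C\delta)\ln(1/p)+C_\delta$. If $\rho>c_1\ell$, the left side in Theorem~\ref{main} is non-positive. Otherwise let $\bar\alpha$ be the average of $\alpha$ over $K$. By Lemma~\ref{alpha}, $\bar\alpha\asymp r^{3/4}$.

The mean of $S$ given $s$ is $S_0=k^{-2}\sum_x\sum_{v\in K}s_xs_{x+v}$. By \eqref{sum}, and Griffiths' inequality for the omitted terms,
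\begin{equation}\label{signal}
\partial_\beta\av S=\Cov(S_0,H)\ge\frac4\pi N\bar\alpha\Bigl(\ln\frac\ell\rho-C_\delta\Bigr).
\end{equation}

For $\Var S_0/N$ we split the sum over separations $z$ into three ranges. The range $|z|\ge\rho$ is given by \eqref{sum}. The range $C_0r\le|z|<\rho$ contributes $O(r^{3/2}\delta\ln r)$, by Lemma~\ref{stab}(a). For $|z|<C_0r$, bound the covariance by the four-spin correlation and use \eqref{prod}, with $d_x=1$ at coinciding points. Each of the four distances satisfies $\sum_zd_x^{-1/2}\lesssim r^{3/2}$, so H\"older's inequality gives $O(r^{3/2})$.

Given $s$, the difference $S-S_0$ has a linear and a quadratic part in the independent centred variables $y_x/p-s_x$. The two parts are orthogonal, so by \eqref{prod}
\[
\av{(S-S_0)^2}\le\frac1p\sum_x\Bigl\langle\Bigl(k^{-2}\!\!\sum_{v\in K\cup-K}\!\!s_{x+v}\Bigr)^2\Bigr\rangle+\frac N{p^2k^2}
\lesssim N\Bigl(\frac{k^{-1/4}}p+\frac1{p^2k^2}\Bigr)\lesssim Nk^{3/2}.
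\]
The last step uses $1/p\le k^{7/4}$, which is where the exponent $4/7$ enters. Altogether,
\begin{equation}\label{noise}
\Var S\le\frac2\pi N\bar\alpha^2\Bigl(\ln\frac\ell\rho+C\delta\ln r+C_\delta\Bigr).
\end{equation}
Since $(x-a)^2/(x+b)\ge x-2a-b$, the bounds \eqref{signal} and \eqref{noise} prove the first inequality of Theorem~\ref{main}.

\subsection{No method exceeds the limit}\label{s:up}

Now put $r=\lfloor\min(p^{-4/7+\delta},c_1\ell)\rfloor$. If $r<r_0(\delta)$, the upper bound follows from $I\le\Var H$ and \eqref{heat}. Otherwise $\theta=pr^{7/4}\le r^{-\delta}$ is small, and it suffices to show $I\le\frac8\pi N\ln(\ell/r)+O_\delta(N)$.

Partition the torus into rectangles $B$ with sides between $r$ and $2r$. Let $H_B$ be the centred sum of $\eps_e$ over the edges whose lower left end is in $B$. Let $B^*$ be the concentric box of radius $10r$. Define $R_B$ as the conditional mean of $H_B$ given $y$ and all spins outside the interior of $B^*$. The conditional mean of $\sum_BR_B$ given $y$ is $\av{H|y}-\av H$, so by \eqref{fisher}
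\[
I\le\sum_{B,B'}\av{R_BR_{B'}}.
\]
The variable $R_B$ depends only on the boundary spins $\eta$ of $B^*$ and the pixels inside it. For disjoint $B^*$ and $B'^*$, two uses of the tower property give $\av{R_BR_{B'}}=\av{H_BH_{B'}}$. By Griffiths' inequality and \eqref{heat}, these terms total at most $\frac8\pi N\ln(\ell/r)+O(N)$. There are $O(N/r^2)$ other terms. It remains to prove
\begin{equation}\label{goal}
\av{R_B^2}\lesssim_\delta r^2 .
\end{equation}

Fix $\eta$ and let $\nu$ be the resulting measure on the interior $V$ of $B^*$. By \eqref{osc}, $|\nu(H_B)|\lesssim r$. So we only need to bound the conditional mean of $h=H_B-\nu(H_B)$ given the pixels.

\emph{Fourth moment.} We claim $\|h\|_4\lesssim r\ln r$ under $\nu$. Shield each $\eps_e$ at the successive radii $2^j\le r$. By \eqref{osc}, the increment at level $j$ is $O(2^{-j})$. Split the edges into $O(4^j)$ classes of $O(r^2/4^j)$ edges whose boxes of radius $2^{j+1}$ are disjoint. Within a class, the increments are independent and centred given the spins outside these boxes. Their sum has $L^4$ norm $O(r/4^j)$. Each level thus contributes $O(r)$, and so does the final remainder. This proves the claim.

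\emph{Two replicas.} Relative to $P_0^V$, the pixels have density $\mathcal Z(y)=\nu[\prod_x(1+s_xy_x)]$. The conditional mean of $h$ is $\mathcal H/\mathcal Z$, where $\mathcal H(y)=\nu[h\prod_x(1+s_xy_x)]$. Take independent copies $s,s'$ with law $\nu$, and let $W=\prod_{x\in V}(1+ps_xs'_x)$. Writing $\mathbb E_0$ for the mean under $P_0^V$,
\[
\mathbb E_0\mathcal Z^2=\nu^{\otimes2}(W)\ge1,\qquad
\mathbb E_0\mathcal H^2=\nu^{\otimes2}[h(s)h(s')(W-1)].
\]

As in the random-field expansion of \cite{CSZ}, the bound \eqref{prod} implies $\sum_{|A|=j}\nu(s_A)^2\le(Cr^{7/4})^j$. To see this, label the points and join each to its nearest other point or to the boundary, breaking ties by a fixed order on pairs. There are at most $j^j$ resulting graphs. Each consists of trees rooted at the boundary or at a mutually nearest pair. Summing $\prod_x d_x^{-1/4}$ from the leaves inwards costs $Cr^{7/4}$ per point and $Cr^{7/2}$ per mutual pair. Division by $j!$ gives the bound. Therefore
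\[
\nu^{\otimes2}(W^2)\le(1+p^2)^{|V|}\sum_{A\subset V}(2p)^{|A|}\nu(s_A)^2\le1+C\theta .
\]
It follows that $\nu^{\otimes2}[(W-1)^2]\lesssim\theta$ and $\mathbb E_0(\mathcal Z-1)^2\lesssim\theta$. By Cauchy--Schwarz, $\mathbb E_0\mathcal H^2\lesssim\|h\|_2^2\sqrt\theta$.

The event $\mathcal Z<\frac12$ has probability $O(\theta)$ under $P_0^V$, by Chebyshev's inequality, and hence also under the true pixel law. On this event we use Cauchy--Schwarz and Jensen's inequality, and off it we use $1/\mathcal Z\le2$. Thus
\[
\mathbb E_0\bigl[\mathcal Z\,(\mathcal H/\mathcal Z)^2\bigr]\le2\,\mathbb E_0\mathcal H^2+C\|h\|_4^2\sqrt\theta\lesssim r^{2-\delta/2}\ln^2r .
\]
This proves \eqref{goal} and completes the proof of Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $\delta\to0$ so slowly that $\Delta$ and $\ln k_0$ are $o(\ln\ell)$. The least mean-square error for $E$ is $\Var H-I$. The best affine function of $S$ has error $\Var H-(\partial_\beta\av S)^2/\Var S$. Theorem~\ref{main} and \eqref{heat} give (i).

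In (ii), $\ell$ varies by a bounded factor over the window, so $I\sim\frac8\pi(1-4\gamma/7)N\ln\ell$ uniformly. The van Trees inequality \cite{GL} with a $\cos^2$ prior bounds the maximal risk below by $1/(\sup I+\pi^2L^2)$. Conversely, $\beta\mapsto\av S_\beta$ is increasing on the window by \eqref{signal}. Clip $S$ to the range of this function and apply its inverse. The risk is at most $\sup\Var S/\inf(\partial_\beta\av S)^2$, which matches the lower bound by \eqref{signal} and \eqref{noise}.
\end{proof}

\section{Discussion and Conclusions}

The confusion observed in \cite{CRH} is more than five times what equilibrium fluctuations force on the $100\times100$ lattice. Near criticality the true limit has a simple form. Every factor of $e$ in length between $p^{-4/7}$ and $\ell$ carries Fisher information $8/\pi$ per site, and shorter lengths are hidden by the noise. One averaging filter collects all of this information to leading order. By contrast, the nearest-neighbour statistic that is optimal for complete images has noise variance at least $2N(1/p-1)^2$, and fails once $p\ll(\ln\ell)^{-1/2}$.

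The energy, which was among the best predicted quantities in \cite{CRH}, is more fragile than the magnetisation when pixels are missing. At $\beta_c$, $L^a$ random pixels with $a>1/4$ explain asymptotically all of the variance of the magnetisation \cite{GP}. By Corollary~\ref{cor}, they explain only the fraction $(4a-1)/7$ of that of the energy. For example, $L$ of the $L^2$ pixels explain $3/7$ of it.

Theorem~\ref{main} is a leading-order statement with non-explicit remainder constants, so it gives no numerical prediction at $L=100$. We have not treated the correlation length of an individual configuration, nor shown that gradient descent finds the filter \eqref{net}. A natural next step is to remove the term $\delta\ln(1/p)$ from the remainder and to find the crossover function at $\ell p^{4/7}\approx1$.

\end{document}
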